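\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\AO}{A_{\mathrm O}}
\newcommand{\AU}{A_{\mathrm U}}
\newcommand{\AV}{A_{\mathrm V}}
\newcommand{\ZO}{Z_{\mathrm O}}
\newcommand{\ZU}{Z_{\mathrm U}}

\begin{document}

\title{Refined enumerations of some symmetry classes\\
of ASMs without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Razumov and Stroganov
on the refined enumerations of vertically symmetric, off-diagonally symmetric
and U-turn alternating-sign matrices, which includes the Kutin--Yuen
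conjecture. The partition functions for the last two classes are compared
directly by counting zeros. The explicit formulas follow because a certain
sequence has vanishing finite differences, and so is a polynomial, all of
whose roots are known. No determinant, Pfaffian or character is evaluated,
and no enumeration result is assumed.
\end{abstract}

\section{Introduction}

A square matrix with entries $0$, $1$, $-1$ is an alternating-sign matrix
(ASM) if in every row and column the non-zero entries alternate in sign and
add up to $1$. The first column of such a matrix has a single non-zero entry.
The refined enumeration asks for the number $A(n,r)$ of ASMs of order $n$
having this entry in the $r$th row. The answer was conjectured by Mills,
Robbins and Rumsey \cite{MRR} and proved by Zeilberger \cite{Zei}, who built
on Kuperberg's use of square ice \cite{Kup96}.

An ASM is vertically symmetric (a VSASM) if reversing the order of its columns
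does not change it. It is off-diagonally symmetric (an OSASM) if it is a
symmetric matrix with zero diagonal. Denote the corresponding refined numbers
by $\AV(2n+1,r)$ and $\AO(2n,r)$. Omitting the argument $r$ will always mean
summation over $r$, and the empty matrix is counted once. Kuperberg
\cite{Kup02} showed that $\AV(2n+1)=\AO(2n)$, and Kutin and Yuen conjectured
that
\[
\AV(2n+1,r)=\AO(2n,r).
\]
For $n=3$ and $r=2,\ldots,6$, for instance, both sides are $3,6,8,6,3$.
Razumov and Stroganov \cite{RS04} proved the conjecture, and found these
numbers explicitly, together with the refined enumeration of ASMs with U-turn
boundary (UASMs). Our purpose is to prove the same results more simply.

In section \ref{s:A} we establish three lemmas and try them on general ASMs.
In section \ref{s:O} they give the numbers $\AO(2n,r)$, see Theorem
\ref{t:O}. In section \ref{s:U} we reduce UASMs and VSASMs to OSASMs, see
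Theorem \ref{t:U} and Corollaries \ref{c:KY} and \ref{c:all}.

Let us compare this with earlier work. The proof in paper \cite{RS04} starts
from the Tsuchiya determinant \cite{Tsu} and Kuperberg's Pfaffian
\cite{Kup02}. It converts both into a third determinant, and then uses the
explicit solution of a three-term functional equation due to Stroganov
\cite{Str}. Okada \cite{Oka} evaluates the same determinant and Pfaffian as
symplectic characters. We keep the square ice models of paper \cite{Kup02},
their symmetries, and their recurrent relations of Korepin's type \cite{Kor}.
We prove the few such properties that we need, and the reflection equation for
U-turns is not among them. We also keep the three-term equation and the
functions to which it is applied in papers \cite{Str,RS04}. For general ASMs,
Razumov and Stroganov \cite{RS08} have already derived this equation from the
recurrent relations, and Lemma \ref{l:three} is a variant of their argument.
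Proving identities between partition functions at a root of unity by
interpolation alone is the method of Aval \cite{Ava} and of Aval and Duchon
\cite{AD}. What we add is the direct comparison of the U-turn and off-diagonal
models (Theorem \ref{t:Z}), which settles the conjecture without computing
either side, and the solution of the three-term equation by finite differences
(Lemma \ref{l:diff}).

We now describe the model. Put
\[
h=\frac{\pi}{3},\qquad [u]=\frac{\sin u}{\sin h},\qquad
a(u)=[h+u],\qquad b(u)=[h-u].
\]
Then $[h]=[2h]=1$, and
\begin{equation}
a(u+h)=b(u),\quad b(u-h)=a(u),\quad a(u)-b(u)=[u],\quad
\bigl(a(u)+b(u)\bigr)[u]=[2u]. \label{e:ab}
\end{equation}
A \emph{form of degree $d$} in $u$ is a linear combination of the functions
$\mathrm e^{\mathrm iku}$ with $k=-d,-d+2,\ldots,d$. Equivalently, it is a
homogeneous polynomial of degree $d$ in $a(u)$ and $b(u)$, and this polynomial
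is unique. A non-zero form of degree $d$ has at most $d$ zeros modulo $\pi$.
When counting zeros we take the other variables generic, and extend the
resulting identity by continuity.

Draw a matrix as an array of square cells. Label each vertical side of a cell
by the sum of the entries to its left in the row, and each horizontal side by
the sum of the entries above it in the column. A square matrix is an ASM
exactly when all labels are $0$ or $1$ and those on the right and bottom
boundaries are $1$. The six possible labellings of a cell are the six vertices
of square ice. Give a parameter to every row and column. If the parameters of
the row and the column of a cell have sum $\theta$, the weight of the cell is
\[
\begin{array}{cl}
1 & \text{if its entry is $\pm1$},\\
a(\theta) & \text{if its entry is $0$ and its left and top labels are equal},\\
b(\theta) & \text{if its entry is $0$ and its left and top labels differ}.
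\end{array}
\]
This rule is invariant under transposition and under the exchange of the
labels $0$ and $1$. The weight of a matrix is the product of the weights of
its cells. At $\theta=0$ all weights are $1$. In the first column, the zeros
above the $1$ have weights of type $a$, and those below it have weights of
type $b$. Hence, giving the first column the parameter $u$ and all other lines
the parameter $0$, we obtain a generating function for the refined
enumeration.

\section{The case of general ASMs}\label{s:A}

Consider a strip formed by two adjacent rows, with the parameter $x$ for the
upper row and $x'$ for the lower one. Fix the labels on its top and bottom
boundaries. Let $P(x,x')$ be the $4\times4$ matrix of total weights of the
strip, with rows indexed by the pair of labels at the left end and columns by
the pair at the right end. The upper label is written first, and the pairs are
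ordered as $00,01,10,11$. Put
\[
R(\delta)=\begin{pmatrix}
a(\delta)&0&0&0\\ 0&1&[\delta]&0\\ 0&[\delta]&1&0\\ 0&0&0&a(\delta)
\end{pmatrix}.
\]
The first lemma is the Yang--Baxter equation \cite{Bax}.

\begin{lemma}\label{l:YB}
One has $R(x-x')\,P(x,x')=P(x',x)\,R(x-x')$.
\end{lemma}

\begin{proof}
The matrix $P$ is a product over the columns, so it suffices to treat one
column, with parameter $y$. Exchanging $0$ and $1$ if necessary, assume that
its top label is $0$. Write $a,b$ for the weights at $x+y$ and $a',b'$ for
those at $x'+y$. For the bottom label $0$ or $1$, the matrix $P$ is,
respectively,
\[
\begin{pmatrix}
aa'&0&0&0\\ 0&ab'&1&0\\ 0&0&ba'&0\\ 0&0&0&bb'
\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}
0&a&b'&0\\ 0&0&0&a'\\ 0&0&0&b\\ 0&0&0&0
\end{pmatrix}.
\]
With $\delta=x-x'$, the statement reduces to $ab'-a'b=[\delta]$ in the first
case, and to
\[
a(\delta)\,a=a'+[\delta]\,b,\qquad a(\delta)\,b'=b+[\delta]\,a'
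\]
in the second. All three follow from
$2\sin\alpha\sin\beta=\cos(\alpha-\beta)-\cos(\alpha+\beta)$.
\end{proof}

The row vector $\langle00|$ and the column vector $|11\rangle$ are
eigenvectors of $R(\delta)$ with the same eigenvalue $a(\delta)$. Therefore
$\langle00|P(x,x')|11\rangle$ is symmetric in $x$ and $x'$. In other words,
\emph{the parameters of two adjacent rows with sums $1$ can be exchanged
without changing the total weight}. By transposition, the lemma and this
consequence also hold for columns.

The next two lemmas concern the equation
\begin{equation}
f(u)+f(u+2h)+f(u-2h)=0. \label{e:three}
\end{equation}

\begin{lemma}\label{l:three}
Let $f$ be a form of degree $3N-2$. Suppose that $f(z)=0$ and
$f(z+h)=-f(z-h)$ for $N-1$ values of $z$, distinct modulo $h$. Then $f$
satisfies \eqref{e:three}.
\end{lemma}

\begin{proof}
Only the terms $\mathrm e^{\mathrm iku}$ with $k$ divisible by $3$ survive in
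the left side of \eqref{e:three}. Since $k\equiv N \pmod 2$ and
$|k|\le 3N-2$, that side is a form of degree $N-2$ in $3u$ (it is zero if
$N=1$). It vanishes at each $u=z$, because $f(z\pm2h)=(-1)^Nf(z\mp h)$. The
$N-1$ numbers $3z$ are distinct modulo $\pi$, so it vanishes identically.
\end{proof}

\begin{lemma}\label{l:diff}
If the function
\[
f(u)=[u]^{2N-1}\sum_{r=1}^N c_r\,a(u)^{r-1}\,b(u)^{N-r}
\]
satisfies \eqref{e:three}, then $c_r=c_1B(N,r)$, where
\[
B(N,r)=\frac{(N+r-2)!\,(2N-r-1)!}{(2N-2)!\,(r-1)!\,(N-r)!}.
\]
\end{lemma}

\begin{proof}
Regard forms as polynomials in $a=a(u)$ and $b=b(u)$. We have $[u]=a-b$,
$[u+2h]=b$ and $[u-2h]=-a$. So $f(u+2h)$ is divisible by $b^{2N-1}$ and
$f(u-2h)$ by $a^{2N-1}$. By \eqref{e:three}, $f$ contains no monomial
$a^mb^{3N-2-m}$ with $N\le m\le2N-2$. Putting $c_r=0$ for $r<1$ and $r>N$, we
can write this as
\[
\sum_{k=0}^{2N-1}(-1)^k\binom{2N-1}{k}c_{m+1-k}=0,\qquad N\le m\le 2N-2.
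\]
These are all the differences of order $2N-1$ of the sequence
$c_{2-N},\ldots,c_{2N-1}$. Hence on this range $c_r$ is a polynomial in $r$ of
degree at most $2N-2$. It vanishes at the $2N-2$ points $2-N,\ldots,0$ and
$N+1,\ldots,2N-1$, so it is proportional to
\[
r(r+1)\cdots(r+N-2)\cdot(N+1-r)(N+2-r)\cdots(2N-1-r).
\]
For $1\le r\le N$ this product is $(2N-2)!\,B(N,r)$, and $B(N,1)=1$.
\end{proof}

Note that $\binom{2N-2}{N-1}B(N,r)=\binom{N+r-2}{N-1}\binom{2N-r-1}{N-1}$.
Summing over $r$ gives the coefficient of $t^{N-1}$ in
$(1-t)^{-N}(1-t)^{-N}$, which is $\binom{3N-2}{N-1}$. Thus
\begin{equation}
\sum_{r=1}^N B(N,r)=\frac{(3N-2)!\,(N-1)!}{(2N-1)!\,(2N-2)!}. \label{e:sum}
\end{equation}

As a first application we recover Zeilberger's theorem. It is needed below
only to express the results through the numbers $A(2n,r)$.

\begin{theorem}\label{t:A}
One has $A(n,r)=A(n-1)\,B(n,r)$.
\end{theorem}

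\begin{proof}
Let $Z(u)$ be the total weight of the ASMs of order $n$ with row parameters
$x_1,\ldots,x_n$ and column parameters $u,0,\ldots,0$. It is a form of degree
$n-1$ in $u$, symmetric in the $x_i$. Let $w$ be one of the $x_i$, and let $v$
run over the others.

For $u=-w-h$, move $w$ to the first row. As $a(-h)=0$, the $1$ of the first
column must lie in this row. For $u=-w+h$, move $w$ to the last row. As
$b(h)=0$, the $1$ must lie there. All other cells of this row and of the first
column are zeros, of type $b$ in the first case and of type $a$ in the second.
Deleting the row and the column and using \eqref{e:ab}, we get
\[
Z(-w\pm h)=[h\pm w]^{n-1}\prod_v\,[h\pm(w-v)]\;Z',
\]
where $Z'$, the total weight of the remaining ASMs of order $n-1$, is the same
for both signs. Hence the form $f(u)=[u]^{n-1}\prod_i[u+x_i]\,Z(u)$, of degree
$3n-2$, satisfies $f(-w)=0$ and
\[
f(-w\pm h)=\pm\bigl(a(w)\,b(w)\bigr)^{n-1}\prod_v a(w-v)\,b(w-v)\;Z'.
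\]
Lemma \ref{l:three} gives \eqref{e:three}. Now put all $x_i=0$ and apply
Lemma \ref{l:diff} with $c_r=A(n,r)$, noting that $A(n,1)=A(n-1)$.
\end{proof}

\section{Off-diagonally symmetric ASMs}\label{s:O}

An OSASM of order $2n$ is determined by the triangle of cells strictly below
its diagonal. A labelling of this triangle comes from an OSASM exactly when
the left boundary carries $0$'s, the bottom boundary carries $1$'s, and for
each $i$ the label with which the $i$th row reaches the diagonal equals the
label with which the $i$th column leaves it. Give the $i$th row and the $i$th
column the parameter $u_i$. Let $\ZO(n;\bu)$ be the total weight, where only
the cells of the triangle are counted, and let $\ZO(0)=1$. This is a form of
degree $2n-2$ in $u_1$, and
\begin{equation}
\ZO(n;u,0,\ldots,0)=\sum_{r=2}^{2n}\AO(2n,r)\,a(u)^{r-2}\,b(u)^{2n-r}.
\label{e:ZO}
\end{equation}

\begin{lemma}\label{l:sym}
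The function $\ZO(n;\bu)$ is symmetric in $u_1,\ldots,u_{2n}$.
\end{lemma}

\begin{proof}
The parameters $u_i$ and $u_{i+1}$ occur only in a hook consisting of a strip
of two rows, the corner cell $(i+1,i)$, and a strip of two columns. Fix the
labels along the boundaries of the two strips, except at their ends. The total
weight of the hook is then $\langle00|P\,C\,P'|11\rangle$, where $P$ and $P'$
describe the strips and $C$ the corner. If the rows arrive with the labels
$(\lambda,\lambda')$, the corner cell has top label $\lambda$ and left label
$\lambda'$. If its entry is $e$, the columns leave with the labels
$(\lambda+e,\lambda'+e)$. So
\[
C=\begin{pmatrix}
a(\theta)&0&0&1\\ 0&b(\theta)&0&0\\ 0&0&b(\theta)&0\\ 1&0&0&a(\theta)
\end{pmatrix},\qquad \theta=u_i+u_{i+1}.
\]
The matrices $C$ and $R$ commute, since $C$ is scalar on the block $01,10$ and
$R$ is scalar on the block $00,11$. Thus $PCP'$ satisfies the relation of
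Lemma \ref{l:YB}, and $\langle00|PCP'|11\rangle$ is symmetric in $u_i$ and
$u_{i+1}$.
\end{proof}

\begin{lemma}\label{l:rec}
For $\bv=(v_1,\ldots,v_{2n-2})$ one has
\[
\ZO(n;-w\pm h,w,\bv)=\prod_k\,[h\pm w+v_k]\,[h\pm w-v_k]\;\ZO(n-1;\bv).
\]
\end{lemma}

\begin{proof}
For the lower sign take $u_2=w$. As $a(-h)=0$, the entry $(2,1)$ must be $1$,
and so is the entry $(1,2)$. The second column has no other non-zero entry,
since a $-1$ in it would need a $1$ on its left. Deleting the first two rows
and columns leaves an arbitrary OSASM of order $2n-2$. The deleted zeros in
the row with parameter $v_k$ contribute
\[
b(v_k-w-h)\,b(v_k+w)=[h-w+v_k]\,[h-w-v_k].
\]

For the upper sign use Lemma \ref{l:sym} to take $u_{2n}=w$. As $b(h)=0$, the
entry $(2n,1)$ must be $1$, and the rest of the last row is zero. Deleting the
first and last rows and columns again leaves an arbitrary OSASM of order
$2n-2$. The deleted zeros involving $v_k$ contribute
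\[
a(v_k-w+h)\,a(v_k+w)=[h+w-v_k]\,[h+w+v_k]. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:even}
The function $\ZO(n;\bu)$ is even in each $u_i$.
\end{lemma}

\begin{proof}
We have $\ZO(1;\bu)=1$. For $n\ge2$, the difference
$\ZO(n;u_1,u_2,u_3,\ldots)-\ZO(n;u_1,-u_2,u_3,\ldots)$ is a form of degree
$2n-2$ in $u_1$. The product in Lemma \ref{l:rec} is even in each $v_k$. So,
by symmetry and induction, the difference vanishes at the $4n-4>2n-2$ points
$u_1=-u_j\pm h$, $j\ge3$. Hence $\ZO$ is even in $u_2$, and by symmetry in
every variable.
\end{proof}

\begin{theorem}\label{t:O}
With $\AO(2n,1)=\AO(2n,2n+1)=0$, one has
\[
\AO(2n,r)+\AO(2n,r+1)=\AO(2n-2)\,B(2n,r),\qquad r=1,\ldots,2n.
\]
\end{theorem}

\begin{proof}
Consider the form of degree $6n-2$
\begin{equation}
f(u)=[2u]\prod_{j=2}^{2n}[u-u_j]\,[u+u_j]\;\ZO(n;u,u_2,\ldots,u_{2n}).
\label{e:f}
\end{equation}
Let $w$ be one of the $u_j$, and let $\bv$ consist of the others. Then
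$f(-w)=0$. At $u=-w\pm h$ we have
\[
[2u]\,[u-w]\,[u+w]=\pm[h+2w]\,[h-2w],\qquad
[u-v_k]\,[u+v_k]=[h\mp w-v_k]\,[h\mp w+v_k].
\]
Together with Lemma \ref{l:rec} this gives $f(-w+h)=-f(-w-h)$. There are
$2n-1$ choices of $w$, so Lemma \ref{l:three} with $N=2n$ yields
\eqref{e:three}.

Now put all $u_j=0$. By \eqref{e:ab} and \eqref{e:ZO},
\[
f(u)=[u]^{4n-1}\bigl(a(u)+b(u)\bigr)
\sum_{r=2}^{2n}\AO(2n,r)\,a(u)^{r-2}\,b(u)^{2n-r}.
\]
So Lemma \ref{l:diff} applies with $c_r=\AO(2n,r)+\AO(2n,r+1)$. The first
deletion in the proof of Lemma \ref{l:rec} shows that
$c_1=\AO(2n,2)=\AO(2n-2)$.
\end{proof}

\section{ASMs with U-turn boundary}\label{s:U}

A UASM is a $2n\times n$ matrix in which every column satisfies the ASM
condition, and so does each row $2i-1$, read from left to right, followed by
the row $2i$, read from right to left. Equivalently, all labels are $0$ or
$1$, the bottom labels are $1$, and the rows $2i-1$ and $2i$ end with the
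labels $01$ or $10$. The ending $10$ is called an upward U-turn. Let
$\AU(2n,r;s)$ count the UASMs with the $1$ of the first column in the $r$th
row, with a factor $s$ for each upward U-turn. (In the notation of paper
\cite{RS04} this is $\AU(2n,r;1,s)$.)

Give the rows $2i-1$ and $2i$ the parameters $x_i$ and $-x_i$, and the $j$th
column the parameter $y_j$. Give the $i$th U-turn, according to its labels,
the additional weight
\[
K_{01}(x_i)=b(x_i)-s\,[x_i]\qquad\text{or}\qquad
K_{10}(x_i)=s\,b(x_i)-[x_i].
\]
Let $\ZU(n;\bx,\by)$ be the total weight of the UASMs, with $\ZU(0)=1$. Since
$K_{01}(0)=1$ and $K_{10}(0)=s$,
\begin{equation}
\ZU\bigl(n;\boldsymbol 0,(u,0,\ldots,0)\bigr)
=\sum_{r=1}^{2n}\AU(2n,r;s)\,a(u)^{r-1}\,b(u)^{2n-r}. \label{e:ZU}
\end{equation}

\begin{lemma}\label{l:U}
The function $\ZU(n;\bx,\by)$ has the following properties.
\begin{itemize}
\item[\rm(a)] It is a form of degree $2n$ in $x_1$.
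\item[\rm(b)] The product $a(2x_1)\,\ZU(n;\bx,\by)$ is even in $x_1$.
\item[\rm(c)] If $w=y_j$ for some $j$ and $x_1=-w-h$, then
\[
\ZU(n;\bx,\by)=b(2x_1)\bigl(a(w)+s\,b(w)\bigr)
\prod_v\,[h-w+v]\,[h-w-v]\;\ZU(n-1;\bx',\by'),
\]
where $\bx'$ and $\by'$ are $\bx$ and $\by$ with $x_1$ and $y_j$ omitted, and
$v$ runs over their $2n-2$ coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $2n$ entries of the first two rows add up to $1$, so an odd number of
them, at most $2n-1$, are zeros. Each zero and the U-turn contribute a form of
degree $1$.

(b) Let $K(x)$ be the column vector $(0,K_{01}(x),K_{10}(x),0)$. The
identities
\[
b(x)-[2x]\,[x]=b(2x)\,a(x),\qquad [2x]\,b(x)-[x]=b(2x)\,[x]
\]
give $R(2x)K(x)=b(2x)K(-x)$, which is the fish equation of paper \cite{Kup02}.
With the labels below them fixed, the first two rows and their U-turn have
total weight $\langle00|P(x_1,-x_1)K(x_1)$. By Lemma \ref{l:YB},
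\[
a(2x)\,\langle00|P(x,-x)K(x)=\langle00|P(-x,x)R(2x)K(x)
=a(-2x)\,\langle00|P(-x,x)K(-x).
\]

(c) All columns have sum $1$, so $\ZU$ is symmetric in $\by$ and we may take
$j=1$. As $a(-h)=0$, the entry $(1,1)$ must be $1$, and the rest of the first
row and column is zero. The second row has sum $0$. It contains no $-1$, since
such an entry would need a $1$ both above it and to its left. So it is zero.
Deleting these two rows and the first column leaves an arbitrary UASM of the
next smaller size. The deleted weights are
\[
\begin{array}{ll}
\text{the U-turn:} & K_{10}(-w-h)=a(w)+s\,b(w),\\[2pt]
\text{the cell }(2,1): & b(2w+h)=-[2w]=b(2x_1),\\[2pt]
\text{the cells }(1,k),\ (2,k): &
 b(y_k-w-h)\,a(y_k+w+h)=[h-w+y_k]\,[h-w-y_k],\\[2pt]
\text{the cells }(2k-1,1),\ (2k,1): &
 b(w+x_k)\,b(w-x_k)=[h-w-x_k]\,[h-w+x_k],
\end{array}
\]
where $k=2,\ldots,n$.
\end{proof}

The product over $v$ in (c) is the one we met in Lemma \ref{l:rec}. This
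coincidence is what connects the two models.

\begin{theorem}\label{t:Z}
One has
\[
\ZU(n;\bx,\by)=\prod_{i=1}^n b(2x_i)\,\bigl(a(y_i)+s\,b(y_i)\bigr)\;
\ZO(n;\bx,\by).
\]
\end{theorem}

\begin{proof}
Both sides are $1$ for $n=0$. For $n\ge1$ the right side also has the
properties (a), (b) and (c), by Lemmas \ref{l:sym}, \ref{l:rec} and
\ref{l:even}. Let $D(x_1)$ be the difference of the two sides, a form of
degree $2n$. By (c) and induction, it vanishes at the $n$ points $-y_j-h$. By
(b), $a(2x)D(x)=b(2x)D(-x)$, so it also vanishes at the $n$ points $y_j+h$ and
at $h/2$. Having $2n+1$ zeros, it vanishes identically.
\end{proof}

Put $\bx=\boldsymbol 0$ and $\by=(u,0,\ldots,0)$, and write $t=a(u)/b(u)$.
Equalities \eqref{e:ZO} and \eqref{e:ZU} turn Theorem \ref{t:Z} into
\begin{equation}
\sum_{r=1}^{2n}\AU(2n,r;s)\,t^{r-1}
=(1+s)^{n-1}(t+s)\sum_{r=2}^{2n}\AO(2n,r)\,t^{r-2}. \label{e:UO}
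\end{equation}

It remains to bring in VSASMs. The central entry of a row of a VSASM of order
$2n+1$ equals $1$ minus twice the sum of the entries on its left, so it is
non-zero. Hence the central column is $1,-1,\ldots,1$, and the left halves of
the rows have sums $0,1,0,\ldots,1,0$. The left half of the last row is zero.
The remaining $2n$ left halves form a UASM without upward U-turns, and every
such UASM extends uniquely to a VSASM by reflection. Therefore
$\AV(2n+1,r)=\AU(2n,r;0)$, and \eqref{e:UO} at $s=0$ proves the Kutin--Yuen
conjecture.

\begin{corollary}\label{c:KY}
For all $n\ge1$ and all $r$ one has $\AV(2n+1,r)=\AO(2n,r)$.
\end{corollary}

\begin{theorem}\label{t:U}
For $n\ge1$, and with $s$ and $t$ indeterminates, one has
\begin{align*}
\frac{1}{\AO(2n-2)}\sum_{r=1}^{2n}\AO(2n,r)\,t^{r-1}
&=\frac{1}{A(2n-1)}\,\frac{t}{t+1}\sum_{r=1}^{2n}A(2n,r)\,t^{r-1},\\
\frac{1}{\AU(2n-2;s)}\sum_{r=1}^{2n}\AU(2n,r;s)\,t^{r-1}
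&=\frac{1}{A(2n-1)}\,\frac{t+s}{t+1}\sum_{r=1}^{2n}A(2n,r)\,t^{r-1}.
\end{align*}
\end{theorem}

\begin{proof}
The first equality is Theorem \ref{t:O}, with $B(2n,r)=A(2n,r)/A(2n-1)$ by
Theorem \ref{t:A}. Setting $t=1$ in \eqref{e:UO} gives
$\AU(2n;s)=(1+s)^n\AO(2n)$. With this, \eqref{e:UO} turns the first equality
into the second.
\end{proof}

\begin{corollary}\label{c:all}
For $n\ge1$ and $1\le r\le 2n$,
\begin{gather*}
\AV(2n+1)=\AO(2n)=\frac{1}{2^n}\prod_{k=1}^n
\frac{(6k-2)!\,(2k-1)!}{(4k-1)!\,(4k-2)!},\\
\AU(2n;s)=(1+s)^n\AV(2n+1),\qquad
\AU(2n,r;1)=2^{n-1}\,\frac{\AV(2n-1)}{A(2n-1)}\,A(2n,r),\\
\AV(2n+1,r)=\AO(2n,r)=\frac{\AV(2n-1)}{(4n-2)!}\sum_{k=1}^{r-1}(-1)^{r+k-1}
\frac{(2n+k-2)!\,(4n-k-1)!}{(k-1)!\,(2n-k)!}.
\end{gather*}
\end{corollary}

\begin{proof}
We use Corollary \ref{c:KY} throughout. For the first line, sum the equalities
of Theorem \ref{t:O} over $r$ and apply \eqref{e:sum}. The second line comes
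from \eqref{e:UO} at $t=1$ and Theorem \ref{t:U} at $s=1$. For the third,
solve the equalities of Theorem \ref{t:O} successively, starting from
$\AO(2n,1)=0$.
\end{proof}

We remark finally that the determinant representation of papers
\cite{RS04,Oka}, although not used above, is a consequence of our lemmas. The
function \eqref{e:f} is odd and satisfies \eqref{e:three}. So it lies in the
span of the $2n$ functions $\sin 2ku$ with $1\le k\le 3n-1$ and $k$ not
divisible by $3$. The function
\[
\prod_i\,[2u_i]\prod_{i<j}[u_i-u_j]\,[u_i+u_j]\;\ZO(n;\bu)
\]
is antisymmetric, and lies in this span with respect to each of its $2n$
variables. It is therefore a constant multiple of $\det(\sin 2ku_j)$, the
constant being fixed by $\ZO(n;\boldsymbol 0)=\AO(2n)$. Theorem \ref{t:Z}
carries this over to $\ZU$.

\end{document}
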